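\documentclass{article}
\usepackage{amsmath}

\begin{document}

\title{Empty regions in nucleation kinetics with overlapping depletion zones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An embryo growing in the diffusion regime lowers the vapor density around itself, and later embryos avoid its neighbourhood. This repulsion is measured by the probability $P(r)$ that no further embryo is ever born within a distance $r$ of a given one. Using the density profile of \cite{K96}, Kurasov \cite{K02} obtained
\begin{equation}\label{sol}
P(r)=\exp(-\gamma_s r^5)
\end{equation}
for a solitary embryo, and he identified the overlapping of profiles as the main difficulty. The later nearest neighbour theory \cite{G1,G2} refines the profile but still has a single consumer of vapor. Excluded volume theories \cite{K96,K01,K07,KMS} include all embryos, but they rely on closure approximations and aim at averages such as the number of droplets. To our knowledge, the behaviour of $P(r)$ at large $r$ has not been found with overlapping taken into account.

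Here we find it without any closure approximation. If the profiles of \cite{K02} are added together, the law (\ref{sol}) fails: $-\ln P$ grows like $r^5/\ln r$, and we compute the coefficient and two further terms. If the embryos compete for vapor, the fifth power returns, but its coefficient is unrelated to $\gamma_s$. It is fixed by diffusion inside a sphere with an absorbing surface. We also obtain the tail of the nearest neighbour distribution and the size of the largest empty region in a vessel.

We do not discuss the total number of droplets or the stage of coarsening. Several ideas used below have predecessors. For islands on a line, Blackman and Mulheran \cite{BM} estimated the tail of the gap distribution from the density in a gap with absorbing ends (see also \cite{GPE}). On a line two islands seal a gap, whereas in space the screening has to be proved. Holes whose boundary collects extra particles are known for Coulomb gases and random zeros \cite{JLM,GN}. Diffusion among random traps goes back to \cite{DV}.

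The following suppositions are used throughout.
\begin{itemize}
\item The vessel $W$ is a cube containing the ball $B_{2r}$ of radius $2r$ about the origin. The supersaturation is created at $t=0$. All constants and remainder estimates are independent of $W$.
\item Given the past, embryos are born at random with a local rate $I(x,t)\le I_0$.
\item Either one embryo, the seed, is placed at the origin at $t=0$, as in \cite{K02}, or there is no seed. In both cases $P(r)$ is the probability that no other embryo is ever born in $B_r$.
\end{itemize}
Let $D$ be the diffusion coefficient. We measure lengths in units of $(D/I_0)^{1/5}$ and times in units of $(D^3I_0^2)^{-1/5}$, so that $D=I_0=1$. The letters $c,C$ denote positive constants independent of $r$.

Births are generated in the standard way \cite{BrM}. Let the \emph{attempts} $(x,t,z)$ form a Poisson process of unit density in $W\times[0,\infty)\times[0,1]$. An attempt produces an embryo exactly when $z<I(x,t)$.

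We start from the profile. At distance $\rho$ from an embryo of age $t$, the Green function solution of \cite{K96,K02} for the vapor density $n$ is
$$
n(\infty)-n=\int_0^t\frac{\lambda s^{1/2}}{[4\pi D(t-s)]^{3/2}}
\exp\Big(-\frac{\rho^2}{4D(t-s)}\Big)ds ,
$$
where $\lambda s^{1/2}$ is the rate of consumption at age $s$. The nucleation rate is $e^{-u}$, with $u=\Gamma(n(\infty)-n)/n(\infty)$ and a large parameter $\Gamma$. A Laplace transform in $t$ gives
\begin{equation}\label{u}
u(\rho,t)=\varepsilon\frac{F_1(\xi)}{\xi},\qquad
\xi=\frac{\rho}{2\sqrt t},\qquad
\varepsilon=\frac{\Gamma\lambda}{8\sqrt\pi D^{3/2}n(\infty)} ,
\end{equation}
where
$$
F_k(\xi)=\frac{2}{\sqrt\pi}\int_0^\infty\frac{v^k}{k!}e^{-(\xi+v)^2}dv .
$$
We have $F_2'=-F_1$, and $F_k(\xi)\sim(2/\sqrt\pi)(2\xi)^{-k-1}e^{-\xi^2}$ at large $\xi$. The function $e^{\xi^2}F_k(\xi)$ decreases, so
\begin{equation}\label{shift}
F_k(\xi+\eta)\le e^{-\eta^2}F_k(\xi),\qquad \xi,\eta\ge0 .
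\end{equation}
The profile depends only on $t/\rho^2$, increases with this ratio, and satisfies $\int u\,dx=Ct^{3/2}$. If the seed is the only consumer, integration of $e^{-u}$ over $B_r$ and over time gives (\ref{sol}) with
\begin{equation}\label{gs}
\gamma_s=\frac{4\pi}{5}\int_0^\infty e^{-u(1,t)}dt\ \ge\ \frac{2\pi^2}{5\varepsilon^2}.
\end{equation}
The inequality follows from $F_1\le\pi^{-1/2}$.

Now we let the profiles overlap. If embryos are born at $(x_j,t_j)$, the rate is
\begin{equation}\label{rate}
I(x,t)=\exp\Big(-\sum_{t_j<t}u(|x-x_j|,t-t_j)\Big).
\end{equation}
The other embryos only lower the rate, so (\ref{sol}) is a lower bound for the seeded problem. The true behaviour is as follows.

\medskip\noindent
{\it Statement 1. For the rate (\ref{rate}) with any fixed $\varepsilon>0$, as $r\to\infty$,
\begin{equation}\label{main1}
-\ln P(r)=\frac{\pi r^5/30}{5\ln r-\frac{11}{2}\ln\ln r+\ln\varepsilon+c_*+o(1)} .
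\end{equation}
Here $C_E$ is Euler's constant and
$$
c_*=C_E-\tfrac{107}{60}+\tfrac12\ln\pi-5\ln2-\tfrac{13}{2}\ln5\approx-14.56 .
$$}
\medskip

In particular, no law of the form (\ref{sol}) holds at large $r$, whatever positive coefficient is chosen. The reason is that the ball can be kept empty by surrounding it at the very beginning with a thin wall of embryos. We first compute the effect of such a wall and its best size. Then we prove that nothing is more probable, and finally we construct the wall.

Consider an embryo at distance $s$ from the origin. The mean of its profile over the sphere $|x|=\rho\le s$ is
\begin{align}
\bar u(\rho,s,t)&=\frac{\varepsilon\sqrt t}{\rho s}\int_{-\rho}^{\rho}F_1\Big(\frac{s+v}{2\sqrt t}\Big)dv\nonumber\\
&=\frac{2\varepsilon t}{\rho s}\Big[F_2\Big(\frac{s-\rho}{2\sqrt t}\Big)-F_2\Big(\frac{s+\rho}{2\sqrt t}\Big)\Big].\label{mean}
\end{align}
This is also the profile at radius $\rho$ of an embryo spread uniformly over the sphere of radius $s$. If $m$ embryos are spread over the sphere of radius $r$ at $t=0$, the time-integrated rate inside is $r^5J(m)$, where
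$$
J(m)=\int_0^1 4\pi y^2dy\int_0^\infty e^{-m\bar u(y,1,t)}dt .
$$
Put $\ell=\ln m$. We shall show that, as $m\to\infty$,
\begin{equation}\label{J}
J(m)=\frac{\pi/30}{\ln(\varepsilon m)-\frac52\ln\ell+c_1+o(1)},\qquad
c_1=C_E-\ln(8\sqrt\pi)-\tfrac{47}{60},
\end{equation}
and that the times $t\ge2/\ell$ contribute only $O(\ell^2/m)$.

For these times
$$
m\bar u\ge mu(2,t)\ge m\varepsilon\sqrt t\,F_1(\sqrt{\ell/2})\ge c\sqrt{mt}/\ell ,
$$
and integration over $t$ gives the second claim. For the first, let
$$
\Psi(q)=F_2(\sqrt q)/q,\qquad k(A)=\int_0^\infty q^{-2}e^{-A\Psi(q)}dq ,
$$
and define $q_0$ by $A\Psi(q_0)=1$. As $A\to\infty$,
$$
q_0=\ln A-\tfrac52\ln\ln A-\ln(4\sqrt\pi)+o(1).
$$
Since $qe^q\Psi(q)$ decreases, $A\Psi(q)$ is at least $(q_0/q)e^{q_0-q}$ for $q\le q_0$ and at most this value for $q\ge q_0$. Hence the region $q<q_0/2$ contributes at most $e^{-q_0/2}$ to $k(A)$. In the remaining region put $q=q_0+v$. Then $A\Psi\to e^{-v}$ for fixed $v$, and the same bounds justify dominated convergence:
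$$
q_0^2\Big(k(A)-\frac1{q_0}\Big)\to\int_{-\infty}^{\infty}\big[\exp(-e^{-v})-1_{v>0}\big]dv=-C_E .
$$
Thus
\begin{equation}\label{k}
1/k(A)=\ln A-\tfrac52\ln\ln A-\ln(4\sqrt\pi)+C_E+o(1).
\end{equation}

Now substitute $q=(1-y)^2/4t$ and put $A(y)=\varepsilon m(1-y)^2/2y$. By (\ref{mean}) and (\ref{shift}), $m\bar u\le A\Psi(q)$ at all times. For $t\le2/\ell$ we also have $m\bar u\ge\chi A\Psi(q)$, where $\chi(y)=1-e^{-y^2\ell/2}$. So the inner integral in $J$ lies between
$$
\tfrac14(1-y)^2k(A)\qquad\text{and}\qquad\tfrac14(1-y)^2k(\chi A)+O(\ell^2/m).
$$
It is also $O(1/\ell)$, so values of $y$ within $\ell^{-2}$ of $0$ or $1$ contribute $O(\ell^{-3})$. For all other $y$, both $\ln A$ and $\ln(\chi A)$ equal $\ell+O(\ln\ell)$. We may therefore expand $k$ by (\ref{k}) to order $\ell^{-2}$, uniformly in $y$. This amounts to averaging the right side of (\ref{k}) with the weight $30y^2(1-y)^2$. The averages of $\ln y$ and $\ln(1-y)$ both equal $-47/60$. The average of $\ln\chi$ tends to zero, because $cy^2\le\chi\le1$ and $\chi\to1$. This proves (\ref{J}).

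Write $L=\ln r$. We shall see that each embryo of the wall costs a factor $e^{-\theta}$ in probability, where $\theta=\frac{10}{3}L+O(\ln L)$. So we need the minimum of $r^5J(m)+\theta m$. Let $m=\mu r^5/L^3$ and
$$
Q=5L-\tfrac{11}{2}\ln L+\ln\varepsilon+c_1-\tfrac52\ln5 .
$$
By (\ref{J}), uniformly for $1/L\le\mu\le L$,
$$
J(m)+\frac{\theta m}{r^5}=\frac{\pi}{30Q}
+\frac1{L^2}\Big[\Big(\frac{10}{3}+o(1)\Big)\mu-\frac{\pi}{750}\ln\mu+o(1)\Big].
$$
The bracket is asymptotically minimal at $\mu_*=\pi/2500$, where it equals $\frac{\pi}{750}(1-\ln\mu_*)+o(1)$. For $\mu>L$ the term $\theta m/r^5$ alone exceeds $3/L$, which is much larger than $\pi/30Q$. Therefore
\begin{equation}\label{min}
\begin{gathered}
\min_{m\ge r^5/L^4}\big[r^5J(m)+\theta m\big]=S+o(r^5/L^2),\\
S=\frac{\pi r^5}{30(Q+\ln\mu_*-1)} .
\end{gathered}
\end{equation}
The denominator $Q+\ln\mu_*-1$ is the one in (\ref{main1}). It remains to prove that $-\ln P=S+o(r^5/L^2)$.

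We first bound $P$ from above. We use the exponential supermartingale inequality for point processes \cite[Chapter VIII]{Br}. It states that for every bounded predictable function $g(x,t)\ge0$, that is, one determined by the history before $t$,
\begin{equation}\label{mart}
\Big\langle\prod_{0<t_j\le T}g(x_j,t_j)\,
\exp\Big(-\int_0^T\!\!\int_W(g-1)I\,dx\,dt\Big)\Big\rangle\le1 .
\end{equation}
Take
$$
T=r^2/L,\qquad\delta=r^{-2/3}L^2,\qquad\theta=5\ln(1/\delta),\qquad
\omega(x)=e^{-(|x|-r)_+^2/4r^2}.
$$
Divide space into cubes of side $\delta$. Once a cube contains an embryo, the integral of $I$ over this cube and over all later times is at most
\begin{equation}\label{cube}
\delta^3\int_0^\infty e^{-u(2\delta,t)}dt=C\delta^5=Ce^{-\theta}.
\end{equation}
Moreover,
\begin{equation}\label{sum}
\sum_{\rm cubes}\sup\omega\le Cr^3/\delta^3=Cr^5/L^6 .
\end{equation}

Put $g=0$ in $B_r$. Outside $B_r$ put $g=e^{\theta\omega(x)}$ if the cube of $x$ already contains an embryo, and $g=1$ otherwise. Since $e^{\theta\omega}-1\le\omega e^\theta$, relations (\ref{cube}) and (\ref{sum}) bound the integral of $(g-1)I$ outside $B_r$ by $Cr^5/L^6$.

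Let $M=\sum\omega(x_j)$, summed over the embryos born outside $B_r$ up to time $T$. By (\ref{sum}), those that came first in their cubes contribute at most $Cr^5/L^6$ to $M$. Let $\mathcal E$ be the event that $B_r$ has no births up to $T$, and let $\Lambda=\int_0^T\!\int_{B_r}I\,dx\,dt$. Then (\ref{mart}) gives
\begin{equation}\label{joint}
\big\langle1_{\mathcal E}\,e^{\Lambda+\theta M}\big\rangle\le\exp(Cr^5/L^5).
\end{equation}

For $\rho\le r\le s$ and $t\le T$, the first line of (\ref{mean}) together with (\ref{shift}) gives
$$
\bar u(\rho,s,t)\le e^{-(s-r)^2/4r^2}\,\bar u(\rho,r,t).
$$
The age of an embryo is at most $t$. So on $\mathcal E$ the spherical mean of the sum in (\ref{rate}), without the seed, is at most $M\bar u(\rho,r,t)$. By Jensen's inequality, the spherical mean of the corresponding rate is at least $e^{-M\bar u(\rho,r,t)}$. The seed lowers $\Lambda$ by at most
$$
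\int_0^T\!\!\int u\,dx\,dt=CT^{5/2}=o(r^5/L^2).
$$
Put $m=\max(M,r^5/L^4)$. Then $T/r^2\ge2/\ln m$, so stopping the time integral at $T$ changes $r^5J(m)$ negligibly. Also $\theta M\ge\theta m-O(r^5/L^3)$. Hence on $\mathcal E$
$$
\Lambda+\theta M\ge r^5J(m)+\theta m-o(r^5/L^2)\ge S-o(r^5/L^2),
$$
with nonrandom remainders. Inserting this in (\ref{joint}) gives $-\ln P\ge S-o(r^5/L^2)$.

For the opposite inequality we build the wall. Take
$$
m=\mu_*r^5/L^3,\qquad H=r/L^2,\qquad R=r+3H,
$$
and let $\Sigma$ be the shell $r+H\le|x|\le r+2H$. Now define $\delta$ by $\delta^3=|\Sigma|/m$, so that $\delta$ is of order $r^{-2/3}L^{1/3}$, and put $\tau=\delta^2/L^2$. The number $m'$ of lattice cubes of side $\delta$ that meet $\Sigma$ is $m(1+o(1))$. We impose three independent conditions on the attempts.
\begin{itemize}
\item During $[0,\tau]$ each of these cubes receives one attempt, which lies in the concentric cube of side $\delta/2$ and has $z<1/2$. There are no other attempts in $B_{2r}$ during this time. The probability is
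$$
(\delta^3\tau/16)^{m'}e^{-\tau|B_{2r}|}=\exp\big(-\tfrac{10}{3}Lm+o(r^5/L^2)\big).
$$
\item The attempts outside $B_{2r}$ during $[0,\tau]$ satisfy $\sum u(|x_i|/4,\tau)\le1/4$. The mean of this sum is $O(\tau^{5/2})$, so the probability tends to one.
\item After time $\tau$ no attempt in $B_r$ has $z<\exp(-m\bar u(|x|,R,t-\tau))$. The probability is at least $\exp(-R^5J(m))$.
\end{itemize}

All attempts in the wall then succeed. They are at least $\delta/2$ apart, so their total contribution to the sum in (\ref{rate}) at any one of them is at most $m'u(\delta/2,\tau)\le Cme^{-L^2/16}\to0$. The seed contributes $o(1)$, and embryos outside $B_{2r}$ contribute at most $1/4$. Thus the rate exceeds $1/2$.

For $x\in B_r$ and $y\in\Sigma$ put $y'=Ry/|y|$. Then $|x-y'|^2-|x-y|^2\ge H^2$, and therefore
$$
|x-y'|-|x-y|\ge H^2/4R\ge2\delta
$$
for large $r$. So the embryo in the cube of $y$ is nearer to $x$ than $y'$ is. For $t>\tau$ the sum in (\ref{rate}) is consequently at least
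$$
\delta^{-3}\int_\Sigma u(|x-y'|,t-\tau)\,dy=m\bar u(|x|,R,t-\tau).
$$
By the third condition, no attempt in $B_r$ succeeds. Since $R^5J(m)=r^5J(m)+O(r^5/L^3)$, we obtain $-\ln P\le S+o(r^5/L^2)$. Statement 1 is proved.

\bigskip

The superposition (\ref{rate}) has a physical defect, which the wall exploits. Each embryo keeps consuming at the solitary rate even after the vapor is exhausted. We therefore pass to a more accurate diffusion problem, in which embryos compete and their boundaries may move.

Let $\sigma=(n-n_e)/(n(\infty)-n_e)$, where $n_e$ is the equilibrium density. We suppose that
\begin{equation}\label{pde}
\frac{\partial\sigma}{\partial t}=\Delta\sigma-V\sigma,\qquad V=\sum_jV_j,\qquad\sigma(x,0)=1,
\end{equation}
with $\sigma=0$ on the walls of the vessel. The suppositions on the rate and on the sinks are as follows.
\begin{itemize}
\item The rate $I(\sigma)$ is nondecreasing on $[0,1]$ and has Lipschitz constant $K$, with $I(0)=0$ and $I(1)=1$.
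\item The sink $V_j\in[0,\infty]$ of an embryo vanishes before its birth and at distances larger than $b(t)=a+\alpha\sqrt t$ from its centre, where $\alpha\ge0$.
\item After the birth, $V_j\ge v_0>0$ within a distance $a_0$ of the centre, where $0<a_0\le a$.
\end{itemize}
Otherwise the sinks may depend on the history in any way. The case $\alpha=0$ describes sinks of fixed range whose strength follows an arbitrary mass balance. The choice $V_j=\infty$ in a ball of radius $R_j(t)\in[a_0,b(t)]$ describes absorbing droplets with moving boundaries. For real droplets $\alpha$ is small, since $\alpha^2/2$ is the ratio of the surplus vapor density to the liquid density.

Let $X$ be Brownian motion with generator $\Delta$. We understand the solution of (\ref{pde}) through the Feynman--Kac formula
\begin{equation}\label{FK}
\sigma(x,t)=E_x\Big[\exp\Big(-\int_0^tV(X_s,t-s)\,ds\Big);\ X\text{ stays in }W\text{ up to }t\Big].
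\end{equation}
Let $w_r(x,t)$ be the probability that $X$ stays in $B_r$ up to time $t$. It is the density in a ball with an absorbing surface, and $w_r(x,t)=w(x/r,t/r^2)$. By \cite{CJ},
\begin{gather}
w(x,t)=1-\frac1{|x|}\sum_{i\ge0}\Big[\operatorname{erfc}\frac{2i+1-|x|}{2\sqrt t}-\operatorname{erfc}\frac{2i+1+|x|}{2\sqrt t}\Big],\label{w}\\
h(t)\equiv\int_{B_1}w\,dx=\frac8\pi\sum_{i\ge1}\frac{e^{-\pi^2i^2t}}{i^2},\qquad
\sup_xw\le Ce^{-\pi^2t}.\label{h}
\end{gather}
Define
\begin{equation}\label{gamma}
\gamma=\int_0^\infty\!\!\int_{B_1}I(w(x,t))\,dx\,dt .
\end{equation}
It is positive and finite, since $\int_0^\infty h\,dt=4\pi/45$.

\medskip\noindent
{\it Statement 2. Under these suppositions, for $r\ge\max(1,10a)$,
\begin{equation}\label{main2}
\gamma r^5-C_1Kr^4(a+\alpha r)\ \le\ -\ln P(r)\ \le\ \gamma r^5+C_2r^4 .
\end{equation}
Here $C_1$ is an absolute constant, and $C_2$ depends only on $I,a_0,a,\alpha,v_0$. In particular, for $\alpha=0$,
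$$
-\ln P(r)=\gamma r^5+O(r^4).
$$
For $\alpha=0$ and no seed one also has, for every $r>a$,
\begin{equation}\label{allr}
P(r)\le\exp\big(-\gamma(r-a)^5\big).
\end{equation}}
\medskip

Thus the coefficient does not depend on the strength of the sinks, and moving boundaries change it by at most $O(\alpha)$. The proof needs only $B_r\subset W$.

We begin with the left inequality. Suppose that $B_r$ has no births. Up to time $t$ there are then no sinks in the layer $b(t)<|x|<r-b(t)$. By (\ref{FK}), $\sigma\ge\sigma_-$, where $\sigma_-(x,t)$ is the probability that $X$ stays in this layer up to $t$. An attempt with $z<I(\sigma_-)$ would succeed, so there can be none. Since $\sigma_-$ is not random and $\sigma_-\le w_r$,
\begin{equation}\label{low}
-\ln P\ge\iint I(\sigma_-)\,dx\,dt\ge\gamma r^5-K\iint(w_r-\sigma_-)\,dx\,dt .
\end{equation}
For $\alpha=0$ and no seed we may take $\sigma_-=w_{r-a}$, and the first inequality gives (\ref{allr}).

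In general, $w_r-\sigma_-$ counts the paths that stay in $B_r$ but either leave $B_{r-b}$ or reach $B_b$. By (\ref{h}), for $\rho\le r$,
$$
\frac{\partial}{\partial\rho}\big[\rho^3h(t/\rho^2)\big]\le C\rho^2e^{-t/\rho^2}\le Cr^2e^{-t/r^2}.
$$
So, after integration over $x$, paths of the first kind contribute at most $Cbr^2e^{-t/r^2}$.

A path of the second kind reaches $B_b$ during the first or the second half of $[0,t]$. After integration over $x$, time reversal shows that the two possibilities have equal weight. The probability of ever reaching $B_b$ from $x$ is at most $b/|x|$. By the Markov property at $t/2$, these paths contribute at most
$$
2\int_{B_r}\frac b{|x|}\,dx\ \sup_yw_r(y,t/2)\le Cbr^2e^{-t/r^2}.
$$
Integrating both contributions over $t$ and using (\ref{low}), we obtain the left side of (\ref{main2}).

For the right side no special wall is needed, because typical early embryos already screen the ball. Divide $W$ into equal cubic cells of side $d\in[10a,20a]$, and continue the lattice outside $W$. Fix $\tau>0$ so small that $\alpha\sqrt\tau\le a$ and $I(w_{2a}(0,\tau))>1/2$.

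Call a cell in $W$ \emph{good} if it receives exactly one attempt during $[0,\tau]$, and this attempt lies within $a_0/2$ of the centre and has $z<1/2$. Cells outside $W$ are declared good. The cells are good independently, each with probability at least some $p>0$. We use only cells disjoint from $B_r$.

The attempt in a good cell always succeeds. Indeed, before it the cell contains no embryo, and sinks from other cells are at least $2a$ away from it. Hence $\sigma\ge w_{2a}(0,\tau)$ at this point. After time $\tau$ we therefore have $V\ge v_0$ in the central ball of radius $a_0/2$ of every good cell in $W$.

Let $\zeta$ be the lifetime of $X$ when it is killed at rate $v_0$ in the central balls of the good cells disjoint from $B_r$. Put $\sigma_+(x,t)=\Pr_x(\zeta>t)$. By (\ref{FK}),
$$
\sigma(x,t)\le\sigma_+(x,t-\tau)\qquad\text{for }t\ge\tau .
$$
If $T_0$ is the exit time from $B_r$, then $\zeta\ge T_0$, so $\sigma_+\ge w_r$. Define
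$$
Y=\int_0^\infty\!\!\int_{B_r}(\sigma_+-w_r)\,dx\,dt=\int_{B_r}E_x(\zeta-T_0)\,dx .
$$
Both $\sigma_+$ and $Y$ depend only on the attempts outside $B_r$ during $[0,\tau]$.

The ball certainly stays empty if it receives no attempts during $[0,\tau]$ and no later attempts with $z<I(\sigma_+(x,t-\tau))$. Given the cells, this has probability at least
\begin{equation}\label{cond}
e^{-\tau|B_r|}\exp(-\gamma r^5-KY).
\end{equation}
By Jensen's inequality it is enough to prove
\begin{equation}\label{Y}
\langle Y\rangle\le Cr^4 .
\end{equation}

Let $r_i=r+4id$, and let $T_i$ be the first time at which $|X|=r_i$. Take the cell containing the point that lies a distance $2d$ radially outward from $X_{T_i}$. This cell is strictly between the spheres of radii $r_i$ and $r_{i+1}$. Its state is thus independent of the path and of its survival up to $T_i$, and it is good with probability at least $p$.

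If the cell is good, the path is killed before $T_{i+1}$ with probability at least some $p'>0$, uniformly in $r$ and $i$. To see this, let the path follow a thin tube around the segment from $X_{T_i}$ to the centre of the cell and then remain in the central ball for unit time. The segment is shorter than $3d$ and stays at least $d/2$ from the outer sphere, so the probability of doing so is bounded below.

Averaging over the cells and the path, we get $\Pr(\zeta>T_i)\le(1-pp')^i$. Given the past, the mean of $T_{i+1}-T_i$ is $(r_{i+1}^2-r_i^2)/6$. Consequently
$$
\langle E_x(\zeta-T_0)\rangle\le\sum_{i\ge0}(1-pp')^i\,\frac{r_{i+1}^2-r_i^2}{6}\le Cr .
$$
Integration over $B_r$ gives (\ref{Y}). Statement 2 is proved.

\bigskip

We can now compare the three laws. Take $I(\sigma)=\sigma e^{-\Gamma(1-\sigma)}$. This is the exponential rate used above, with $\Gamma$ now referred to the relative fall of supersaturation and with a factor that stops nucleation at equilibrium.

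By (\ref{w}), $t\ln(1-w)\to-(1-|x|)^2/4$ as $t\to0$ for $0<|x|<1$. Put $t=v/\ln\Gamma$ and let $\Gamma\to\infty$. Then $I(w)$ tends to $1$ for $v<(1-|x|)^2/4$ and to $0$ for larger $v$. For $v\ge1$ we have $1-w\ge\operatorname{erfc}(1/2\sqrt t)\ge\Gamma^{-1/2}$, so these times contribute $O(e^{-\sqrt\Gamma})$ to (\ref{gamma}). Bounded convergence on $v\le1$ gives, in the original units,
\begin{equation}\label{large}
\gamma\sim\frac{I_0}{D\ln\Gamma}\int_{B_1}\frac{(1-|x|)^2}{4}\,dx=\frac{\pi I_0}{30D\ln\Gamma}.
\end{equation}
This has the same form as (\ref{main1}), with $\ln\Gamma$ in place of $5\ln r$. In each case the logarithm is that of the largest depletion which the surroundings can produce at the surface of the ball.

The solitary coefficient (\ref{gs}) can be far larger.\footnote{For the water vapor example of \cite{KMS}, $\Gamma\approx49$ and $\alpha\approx0.0056$, so $\varepsilon=\sqrt\pi\,\Gamma\alpha/2\approx0.24$. Then (\ref{gs}) gives $\gamma_s>60$, whereas $I(\sigma)\le\sigma$ gives $\gamma\le4\pi/45<0.28$.} Large empty regions are therefore much more frequent than (\ref{sol}) predicts.

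The same asymptotics govern the distance from a droplet of arbitrary birth time to its nearest neighbour, older or younger. Remove the seed, and let $P_1(r)$ be the probability that $B_1$ contains an embryo with no other embryo within distance $r$. For $r>2$ there is at most one such embryo. So $P_1$ is their mean number, which is the unnormalized tail of the nearest neighbour distribution.

\medskip\noindent
{\it Relation (\ref{main1}) holds for $P_1$, and so does (\ref{main2}), up to additional terms $O(r^4)$.}
\medskip

For the upper bound on $P_1$, note that the event leaves $B_{r-1}\setminus B_1$ empty and puts exactly one embryo in $B_1$. In the first proof use the radius $r-1$ and take $g=1$ on $B_1$. This lowers $\Lambda$ by at most $|B_1|T$, and the inner embryo is estimated exactly as the seed was. In the second proof replace $b(t)$ by $b(t)+1$.

For the lower bound, use either construction with the radius $r+1$. Instead of no attempts in this ball during $[0,\tau]$, require exactly one, lying in $B_1$ and having $z<1/2$. It succeeds for the same reason as the attempts in the wall or in the good cells. The probability is multiplied by $\tau|B_1|/2$, which is negligible. Changing $r$ by one changes the exponents by $O(r^4)$.

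Statement 2 also determines the largest empty region. Let $r_{\max}$ be the radius of the largest ball in $W$ in which no embryo is ever born.

\medskip\noindent
{\it For the problem (\ref{pde}) with $\alpha=0$ and no seed, the difference
$$
r_{\max}-r_*,\qquad r_*=\big(\gamma^{-1}\ln|W|\big)^{1/5},
$$
remains bounded in probability as $|W|\to\infty$.}
\medskip

An empty ball of radius $r_*+a+2$ contains an empty ball of radius $r_*+a+1$ centred at a point of the unit lattice. By (\ref{allr}), the probability that one exists is at most $C|W|e^{-\gamma(r_*+1)^5}$, which tends to zero.

Conversely, take $r=r_*-A$ with a constant $A$, and place $\nu\ge c|W|/r^3$ disjoint balls of radius $r$ in $W$. Call a ball \emph{clean} if it receives no attempts during $[0,\tau]$. The balls are clean independently with probability $p_0=e^{-\tau|B_r|}$, and $\nu p_0\to\infty$. So at least $\nu p_0/2$ of them are clean, with probability tending to one.

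The value of $Y$ for a ball is independent of whether this ball is clean. Fix $\kappa>4$. By (\ref{Y}) and Markov's inequality, the mean number of clean balls with $Y>\kappa Cr^4$ is at most $\nu p_0/\kappa$. Hence, with probability at least $1-4/\kappa-o(1)$, there are at least $\nu p_0/4$ clean balls with $Y\le\kappa Cr^4$.

Now condition on all attempts during $[0,\tau]$. The requirements on later attempts used in (\ref{cond}) are independent for these balls. Each is met with probability at least $\exp(-\gamma r^5-K\kappa Cr^4)$. The number of such balls times this probability tends to infinity when $5\gamma A>K\kappa C$. One of the balls then stays empty with probability tending to one. Since $\kappa$ is arbitrary, the claim follows.

These results describe the tail of the distribution and do not determine the mean distance between droplets. Formula (\ref{main1}) gives the asymptotics of the superposition model of \cite{K02}, but the size of $c_*$ shows that it sets in only at very large $r$. For a real vapor the relevant law is (\ref{main2}), and for sinks of fixed range the bound (\ref{allr}) holds at every $r>a$.

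\begin{thebibliography}{99}
\bibitem{K96} V. Kurasov, Physica A 226 (1996) 117.
\bibitem{K02} V. Kurasov, Different approaches to describe depletion regions in first order phase transition kinetics, arXiv:cond-mat/0207752 (2002).
\bibitem{G1} A. P. Grinin, I. A. Zhuvikina, F. M. Kuni, Colloid J. 66 (2004) 277.
\bibitem{G2} A. P. Grinin, I. A. Zhuvikina, F. M. Kuni, H. Reiss, J. Chem. Phys. 121 (2004) 12490.
\bibitem{K01} V. Kurasov, Phys. Rev. E 63 (2001) 056123.
\bibitem{K07} V. Kurasov, Effective interaction of exhausted regions in kinetics of nucleation, arXiv:0709.1724 (2007).
\bibitem{KMS} A. Kuchma, M. Markov, A. Shchekin, Nucleation stage in supersaturated vapor with inhomogeneities due to nonstationary diffusion onto growing droplets, arXiv:1309.3071 (2013).
\bibitem{BM} J. A. Blackman, P. A. Mulheran, Phys. Rev. B 54 (1996) 11681.
\bibitem{GPE} D. L. Gonz\'alez, A. Pimpinelli, T. L. Einstein, Phys. Rev. E 84 (2011) 011601.
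\bibitem{JLM} B. Jancovici, J. L. Lebowitz, G. Manificat, J. Stat. Phys. 72 (1993) 773.
\bibitem{GN} S. Ghosh, A. Nishry, Constr. Approx. 48 (2018) 101.
\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, Comm. Pure Appl. Math. 28 (1975) 525.
\bibitem{BrM} P. Br\'emaud, L. Massouli\'e, Ann. Probab. 24 (1996) 1563.
\bibitem{Br} P. Br\'emaud, Point Processes and Queues: Martingale Dynamics, Springer, 1981.
\bibitem{CJ} H. S. Carslaw, J. C. Jaeger, Conduction of Heat in Solids, 2nd ed., Oxford, 1959.
\end{thebibliography}

\end{document}
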